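\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{them}{Theorem}
\renewcommand{\thethem}{\Alph{them}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\bK}{\mathbf K}
\newcommand{\bV}{\mathbf V}
\newcommand{\hk}[1]{|||#1|||}

\title[A weighted pointwise polynomial ergodic theorem]{Pronilfactors and a weighted pointwise theorem for polynomial multiple ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that polynomial multiple ergodic averages converge almost everywhere, for all integer polynomials and all measure-preserving systems, once Ces\`aro summation is replaced by a sufficiently slow Riesz summation. One summation method serves all systems, functions and polynomials. This is a weighted form of the Furstenberg-Bergelson-Leibman conjecture for a single transformation. We deduce a nilsequence Wiener-Wintner theorem for these averages. The main tools are an inverse theorem for averages which are large on a sparse set, and a sampling argument which bounds their number of fluctuations.
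\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

Let $(X,\mu,T)$ be an invertible measure-preserving probability system (m.p.s.), let $P_1,\dots,P_k\in\Z[n]$ and let $f_1,\dots,f_k\in L^\infty(\mu)$. By theorems of Host and Kra \cite{HK05,HK05b} and Leibman \cite{Lei}, the averages
\begin{equation}\label{eq:av}
A_N(x)=\frac1N\sum_{n=1}^N f_1(T^{P_1(n)}x)\cdots f_k(T^{P_k(n)}x)
\end{equation}
converge in $L^2(\mu)$. Their limit $A_\infty$ is computed on a maximal pronilfactor. Pronilfactors also govern the pointwise behaviour of Wiener-Wintner averages. Host and Kra \cite{HK09} proved almost everywhere convergence with nilsequence weights. Gutman and Lian \cite{GL} showed that in a minimal system convergence holds everywhere exactly when the system is uniquely ergodic and its measurable and topological pronilfactors agree.

The central open question is whether pronilfactors govern \eqref{eq:av} pointwise. The Furstenberg-Bergelson-Leibman conjecture \cite{BL02} predicts that $A_N\to A_\infty$ almost everywhere. Bourgain proved this for one polynomial \cite{B89} and for two linear polynomials \cite{B90}. Polynomials of distinct degrees were treated by Krause, Mirek and Tao \cite{KMT} and by Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}. The conjecture is known for K-systems \cite{DL} and, with linear polynomials, for distal systems \cite{HSY}. Recent preprints treat three linear polynomials in all systems, and any number of them in mixing systems (see \cite{OAI} and its companions). For general families, such as $n,n^2,n^2+n$ or $n^2,2n^2,3n^2$, we know of no almost everywhere theorem in the literature which is valid in all systems, for any fixed method of summation.

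Call $w:\N\to(0,\infty)$ a \textbf{weight} if $w(n)\,n\log(n+1)$ is non-increasing and $W(N)=\sum_{n\le N}w(n)$ tends to infinity. There are weights for which $W$ grows arbitrarily slowly. Our first main result is the following.

\begin{them}\label{A}
There is an unbounded non-decreasing function $\Psi:\N\to[1,\infty)$ such that the following holds for every weight $w$ with $W\le\Psi$. For every m.p.s., every $k$, all $P_1,\dots,P_k\in\Z[n]$ and all $f_1,\dots,f_k\in L^\infty(\mu)$, for $\mu$-a.e. $x$,
\[
\frac1{W(N)}\sum_{n=1}^N w(n)\prod_{i=1}^kf_i(T^{P_i(n)}x)\longrightarrow A_\infty(x),
\]
and moreover $\frac1{W(N)}\sum_{n\le N}w(n)|A_n(x)-A_\infty(x)|\to0$.
\end{them}

Thus the ordinary averages \eqref{eq:av} converge, at almost every point, outside a set of lengths of $w$-density zero. Combining this with \cite{BL96} gives a pointwise polynomial Szemer\'edi theorem: if $P_i(0)=0$ for all $i$, then for a.e. $x$ in a measurable set $B$, the set of $n$ with $T^{P_1(n)}x,\dots,T^{P_k(n)}x\in B$ has positive $w$-density.

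The content of Theorem \ref{A} is that $w$ is chosen before the system. Norm convergence cannot give this, since for every weight there are indicator functions which tend to zero in norm while their weighted averages diverge everywhere. On the other hand, Theorem \ref{A} does not settle the conjecture for Ces\`aro averages. The function $\Psi$ comes from compactness and is not explicit.

Our second main result is a Wiener-Wintner theorem.

\begin{them}\label{B}
Let $w$, $P_i$ and $f_i$ be as in Theorem \ref{A} and let $(X,\mu,T)$ be ergodic. Then there is a set $X_0$ of full measure such that for every $x\in X_0$ and every nilsequence $a$, of any step,
\[
\lim_{N\to\infty}\frac1{W(N)}\sum_{n=1}^N w(n)\,a(n)\prod_{i=1}^kf_i(T^{P_i(n)}x)
\]
exists.
\end{them}

Both theorems follow from a statement about arbitrary distributions of lengths.

\begin{them}\label{C}
There is a sequence $L_j\to\infty$ with the following property. Let $\nu_j$ be finitely supported probability measures on $\N$ such that $\sup_N\nu_j([N,N^2])\le1/L_j$ for all large $j$. Then for every m.p.s., all polynomials and all bounded functions,
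\[
\int|A_N(x)-A_\infty(x)|\,d\nu_j(N)\longrightarrow0\qquad\text{for $\mu$-a.e. }x.
\]
\end{them}

The difficulty comes from fluctuations of $A_N$ on sparse sets. About $1/\alpha$ fluctuations on sets of density $\alpha$ may suffice to move every point, and $L^2$ estimates allow many more than that. We show that, apart from a bounded number of exceptional scales, there are at most $\alpha^{-1+c}$ of them. There are two steps.

First we prove an inverse theorem. If $A_N$ is large on a set of density $\alpha$, then each $f_i$ correlates with a function which is, on each cell of a suitable partition, a nilsequence of dimension $\log^C(1/\alpha)$. Its core, Theorem \ref{sparse}, is a higher order form of the almost periodicity theorem of Croot and Sisask \cite{CS} and Sanders \cite{San}. The proof combines their method with concatenation, which was introduced by Tao and Ziegler \cite{TZ}. We adapt the concatenation argument of Kuca \cite{Ku} to normal subgroups.

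Second, we count fluctuations. A product of $m$ of these nilsequences changes its distribution at only $m\log^C(1/\alpha)$ scales. We find a configuration in which $m$ cells witness the averages at $m^{1+c}$ points. The random sparsification used here is that of Katz and Trevisan \cite{KT} for locally decodable codes.

\medskip\noindent
\textbf{Structure of the paper.} Section \ref{s2} collects definitions and known results. In Section \ref{s3} we prove the sparse inverse theorem for nilmanifolds, and in Section \ref{s4} we transfer it to the integers. In Section \ref{s5} we count fluctuations. In Section \ref{s6} we prove Theorems \ref{C}, \ref{A} and \ref{B}.

\section{Preliminaries.}\label{s2}

\subsection{Averages and blocks.}
We may assume that the $f_i$ are real and bounded by $1$. After absorbing constant terms and merging equal polynomials, we may also assume that $P_0=0,P_1,\dots,P_k$ are distinct and vanish at $0$. Let $d$ be their maximal degree. Unless stated otherwise, constants $C,c>0$ depend only on the polynomials and may change from line to line. For $f_i:\Z\to\R$ put
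\[
A_N(f)(x)=\E_{n\in[N]}\prod_{i=1}^kf_i(x+P_i(n)),\qquad [N]=\{1,\dots,N\}.
\]

Let $H_t=2^{(d+1)^t}$. A \textbf{block of order $t$} is an interval $[aH_t,(a+1)H_t)\cap\Z$ with $a\in\Z$. The \textbf{parent} $\hat I$ of a block $I$ of order $t$ is the block of order $t+1$ containing it. The \textbf{short blocks} of $I$ are its sub-blocks of order $t-3$. A length $N$ has \textbf{order $t$} if $H_{t-2}\le N<H_{t-1}$. In that case $H_{t-3}=o(N)$ and $N^d=o(H_t)$ as $t\to\infty$. The \textbf{mass} of a family of sub-blocks of a block $I_0$ is the sum of their lengths divided by $|I_0|$.

We use the following energy argument twice. Suppose that we have a set of states, each with an error function $\mathcal R:\Z\to[0,\infty)$, and an initial state with $\mathcal R\le k$. Give the initial state to $I_0$ and descend through its sub-blocks. Each block inherits the state of its parent. It may then \textbf{update} the state, provided that this lowers the mean of $\mathcal R$ on the block by at least $\kappa$. At every $\lceil2k/\kappa\rceil$-th update along a chain of blocks, the state is reset to the initial one.

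\begin{lem}\label{energy}
The updating blocks have mass at most $2k/\kappa$.
\end{lem}
\begin{proof}
Start from a block $I$ carrying the initial state. By telescoping the errors, the updating blocks below it, down to and including the next resets, have total length at most $k|I|/\kappa$. Hence the next resets cover at most half of $I$. Now sum a geometric series.
\end{proof}

\subsection{Nilsequences and uniformity.}
Nilmanifolds $G/\Gamma$ have $G$ connected and simply connected. Up to isomorphism there are countably many filtered nilmanifolds. We enumerate them and give each a Riemannian metric. Until Section \ref{s6}, a \textbf{nilsequence} of degree $s$ and \textbf{complexity} at most $M$ is a sequence $F(g(n)\Gamma)$, where $G/\Gamma$ has degree at most $s$ and is among the first $M$ in the list, $g$ is a polynomial sequence, and $F$ is real with Lipschitz norm at most $M$. Its \textbf{dimension} is $\dim G$. We write $\|\cdot\|_{U^{s+1}(I)}$ for the normalized Gowers norm on an interval $I$. We use three known facts.

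\begin{itemize}
\item[(U1)] (\cite{GTZ,LSS}) If $|f|\le1$ and $\|f\|_{U^{s+1}(I)}\ge\delta$, then there is a $1$-bounded nilsequence $a$ of degree $s$, complexity $O_{s,\delta}(1)$ and dimension at most $\log^{C_s}(4/\delta)$ such that $\E_Ifa\ge\exp(-\log^{C_s}(4/\delta))$.
\item[(U2)] (The converse, see \cite{GTZ}.) For all $s,M,\epsilon$ there is $\delta>0$ such that $|f|\le1$ and $\|f\|_{U^{s+1}(I)}\le\delta$ imply $|\E_Ifa|\le\epsilon$ for all nilsequences $a$ of degree $s$ and complexity at most $M$.
\item[(U3)] There is $s\ge1$, depending on the polynomials, with the following property. For every $\epsilon$ there is $\delta>0$ such that if $I$ and $N$ have the same, sufficiently large, order, $|f_1|,\dots,|f_k|\le1$, and $\E_J\|f_i\|_{U^{s+1}(J)}\le\delta$ for some $i$, then $\E_I|A_N(f)|\le\epsilon$. Here $J$ ranges over the short blocks of $I$.
\end{itemize}
Statement (U3) is the usual PET estimate. The main theorem of \cite{KKL} gives control by a box norm whose differences range over progressions of bounded step and length at least $N$. One obtains (U3) by shortening these progressions to a small multiple of $H_{t-3}$. From now on $s$ is as in (U3).

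\subsection{Equidistribution.}
We use ultralimits and Loeb measure as in \cite{GTZ}. The \textbf{law} of an internal map into a compact space is the distribution of its standard part. Residue classes always have standard modulus, and $\Q$ denotes the standard rationals.

Let $G/\Gamma$ be standard, $g:\Z^m\to G$ an internal polynomial map and $B$ a box with unlimited sides. We say that $g$ is \textbf{totally equidistributed} on $B$ if the law of $g\Gamma$ is Haar measure on every residue class in every sub-box of positive Loeb measure.

\begin{thm}[{Green-Tao \cite[Theorems 8.6 and 10.2]{GT}}]\label{GT}
Total equidistribution fails if and only if $\chi\circ g$ is smooth on $B$ for some non-trivial standard horizontal character $\chi$. In particular it passes to larger boxes and to commensurable lattices. In general $g=\varepsilon g'\gamma$ with polynomial factors, where
\begin{enumerate}
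\item $\varepsilon$ is bounded on $B$, with a standard Lipschitz constant when $B$ is rescaled to the unit cube;
\item $g'$ takes values in a standard connected rational subgroup $G'$ and is totally equidistributed in $G'/(G'\cap\Gamma)$;
\item $\gamma$ is rational of standard height, so that $\gamma\Gamma$ has a standard period.
\end{enumerate}
\end{thm}

A \textbf{cell} consists of a residue class modulo this period and a position $u$ in the rescaled box. The law of $g\Gamma$ is the average, over the cells, of the Haar measures on the orbits $\varepsilon(u)G'\gamma\Gamma$. These measures depend continuously on $u$.

\begin{lem}\label{chain}
Let $B_0\supset\dots\supset B_T$ be boxes with unlimited sides, with $T$ standard. For all but at most $\dim G$ indices $j\ge1$ the following holds. On each residue class, $g\Gamma$ has the same law in all boxes $B_j\subset B\subset B_{j-1}$ whose sides are infinitesimal relative to those of $B_{j-1}$.
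\end{lem}
\begin{proof}
Factorize $g$ on $B_0$ and move along the chain. Whenever the middle factor is not totally equidistributed on $B_j$, factorize it again there. This lowers the dimension of $G'$. At any other index the accumulated factor $\varepsilon$ is constant on $B$ up to infinitesimals, the accumulated factor $\gamma$ is rational, and $g'$ is totally equidistributed on $B_j$, hence on $B$.
\end{proof}

We also use two forms of Weyl's inequality, with $e(t)=e^{2\pi it}$.
\begin{itemize}
\item[(W1)] Let $\phi$ be an internal real polynomial of standard degree. Let $B$ be a box containing or adjacent to the origin, with sides at least $h$, where $h$ is unlimited. If the mean of $e(\phi)$ on a residue class in $B$ is not infinitesimal, then all non-constant coefficients of $\phi$ lie in $\Q+O(1/h)$.
\item[(W2)] If $0\ne R\in\Z[U,V]$ has degree at most $d$, no constant term and coefficients bounded by $B$, and $(a,q)=1$, then $|\E_{U,V\bmod q}\,e(aR/q)|\le C(B/q)^c$.
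\end{itemize}

\subsection{Polynomial averages on cyclic groups.}
\begin{lem}\label{hyper}
For every $p<\infty$ there is $C_p$ such that for all $q$, all $1\le i\le k$ and all $f:\Z/q\to[0,\infty)$,
\[
\|\E_{n\bmod q}f(\cdot+P_i(n))\|_p\le C_p\|f\|_{4d}.
\]
\end{lem}
\begin{proof}
Assume $p\ge4d$. By the Chinese remainder theorem and Minkowski's inequality, the norm is at most the product of the norms of the corresponding operators $A_\ell$ on the $\ell$-adic integers, for $\ell$ prime.

The set $\{|P_i'|_\ell\le\lambda\}$ has measure at most $C\lambda^{1/d}$. Outside it, the preimage of a set $F$ has measure at most $d|F|/\lambda$, by change of variables. Thus $|P_i^{-1}F|\le C|F|^{1/2d}$, and so $\|A_\ell f\|_\infty\le C\|f\|_{4d}$.

Let $\|f\|_{4d}=1$ and $m=\int f$. By (W2), $\|A_\ell f-m\|_2^2\le C\ell^{-c}(1-m^2)$. Taylor's formula gives
\[
\int(A_\ell f)^p\le m^p+C_p\ell^{-c}(1-m^2),
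\]
which is at most $1$ for large $\ell$. So only boundedly many primes contribute a factor greater than $1$.
\end{proof}

\section{A sparse inverse theorem.}\label{s3}

In this section functions are real, $0<\epsilon,\delta\le1/2$ and $R\ge10$. Constants depend only on the lengths of the lists involved and, in Corollary \ref{nilinv}, on $s$. We write $\I(K)$ for the $K$-invariant $\sigma$-algebra.

\subsection{Dual functions and concatenation.}
Let $G$ be a Lie group and $X$ a $G$-system, that is, a standard probability space with a measure-preserving action. Let $\bK=(K_1,\dots,K_r)$ be a list of normal subgroups. We write $K^r$ for the list consisting of $r$ copies of $K$.

\begin{defn}
A \textbf{cover} for $\bK$ consists of a surjective homomorphism of Lie groups $\pi:L\to G$, an $L$-system $Y$ with a $\pi$-equivariant factor map to $X$, and closed normal subgroups $L_l\le L$ with $\pi(L_l)\supset K_l$. A function is \textbf{$\bK$-dual} if it equals $\E(u_1\cdots u_r|X)$ for some cover and some $1$-bounded $L_l$-invariant functions $u_l$. Put $[f]_{\bK}=\sup|\int fv|$, where $v$ ranges over the $\bK$-dual functions.
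\end{defn}

The quantity $[f]_\bK$ is symmetric in the list, and does not decrease when a subgroup is shrunk.

Several covers have a fibre product. The fibre product of the groups over $G$ acts on the relatively independent joining of the spaces over $X$. A subgroup occurring in one cover lifts to its preimage. A member shared by several lists lifts to the intersection of the corresponding preimages. Consequently the product of a $(\bV,\bK)$-dual function and a $(\bV,\bK')$-dual function is $(\bV,\bK,\bK')$-dual. Dual functions also lift to extensions and project to factors.

To \textbf{double} $Y$ along $L_1$, form $Y\times_{\I(L_1)}Y$ with the action of $\{(a,b)\in L^2:a^{-1}b\in L_1\}$. A normal subgroup $K\le L$ lifts to the normal subgroup of pairs with $a,b\in K$. Doubling successively along the lifts of $L_1,\dots,L_r$ gives a system $Y^{[r]}$ with coordinates $y_\omega$, $\omega\in\{0,1\}^r$. By the Cauchy-Schwarz inequality,
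\begin{equation}\label{CS}
\Big|\int\Phi\,u_1\cdots u_r\Big|^{2^r}\le\int_{Y^{[r]}}\prod_\omega\Phi(y_\omega).
\end{equation}
Via $y_0$, the system $Y^{[r]}$ is a cover of $Y$ for $(L_1,\dots,L_r)$, whose $l$-th subgroup fixes all $y_\omega$ with $\omega_l=1$.

\begin{lem}\label{concat}
Let $|f|\le1$. Let $\bK_1,\dots,\bK_m$ be lists of length $r$ with $[f]_{\bV,\bK_i}\ge\delta$ for all $i$. Suppose that for $i\ne j$, the product of any member of $\bK_i$ and any member of $\bK_j$ contains the normal subgroup $K$. If $m\ge\delta^{-C}$, then $[f]_{\bV,K^{2^r-1}}\ge\delta^C$.
\end{lem}
\begin{proof}
We induct on $r$, the case $r=0$ being trivial. Write $\bK_i=(K_i,\bK_i')$. Let $(L,Y)$ be the fibre product of covers witnessing the hypothesis, and mark lifted subgroups by tildes. There are products $v_i$ of $1$-bounded functions invariant under the members of $(\tilde\bV,\tilde\bK_i')$ such that $u_i=\E(fv_i|\I(\tilde K_i))$ satisfies $\int fu_iv_i=\|u_i\|_2^2\ge\delta^C$. By Cauchy-Schwarz, $\int u_iv_iu_jv_j\ge\delta^C$ for at least $\delta^Cm^2$ pairs $i\ne j$.

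Fix such a pair and double along $(\tilde\bV,\tilde\bK_i',\tilde\bK_j')$. By \eqref{CS},
\[
\int\prod_\omega u_i(y_\omega)\prod_\omega u_j(y_\omega)\ge\delta^C.
\]
We may replace the second product by its projection $u'$ to the functions invariant under the lift of $\tilde K_i$. By normality, $u'$ is still invariant under the lift of $\tilde K_j$. Therefore
\[
v=\E\Big(u'\prod_{\omega\ne0}u_i(y_\omega)\,\Big|\,y_0\Big)
\]
is $(\tilde\bV,\tilde\bK_i',\tilde\bK_j',\tilde K_i\tilde K_j)$-dual on $Y$, and so is $v_iv$. The integrand is invariant under the diagonal action of $\tilde K_i$, so $v$ is $\tilde K_i$-invariant. Hence $\int fv_iv=\int u_iv\ge\delta^C$, and $[f]_{\bV,K,\bK_i',\bK_j'}\ge\delta^C$.

At least $\delta^Cm$ indices $j$ have at least $\delta^Cm$ such partners $i$. For each of them, apply the inductive hypothesis in $i$ with the fixed list $(\bV,K,\bK_j')$. Then apply it once more in $j$.
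\end{proof}

\subsection{Actions of nilpotent groups.}
From now on $G$ is connected, simply connected and nilpotent, and the subgroups $K_l$ are connected. Define the Host-Kra measure $\mu_\bK$ on $X^{2^r}$ as the relatively independent square of $\mu_{(K_1,\dots,K_{r-1})}$ over the sets invariant under the diagonal action of $K_r$. Put $\hk f_\bK^{2^r}=\int\prod_\omega f(x_\omega)\,d\mu_\bK$. By the mean ergodic theorem,
\begin{equation}\label{rec}
\hk f_\bK^{2^r}=\lim\E_{g\in K_r}\hk{\Delta_gf}_{(K_1,\dots,K_{r-1})}^{2^{r-1}},\qquad\Delta_gf=f\cdot(f\circ g),
\end{equation}
where the limit is along a F\o lner sequence, and the empty list gives $\int f$. Moreover
\begin{equation}\label{equiv}
\hk f_\bK^{2^r}\le[f]_\bK\le\hk f_\bK\qquad(|f|\le1).
\end{equation}
For the second inequality, shrink $L_l$ so that $\pi(L_l)=K_l$, and run the proof of \eqref{CS} with diagonal actions.

For the first, it suffices to show that $\mu_\bK$ is invariant under the diagonal of $G$ and under $K_l$ acting on the face $\omega_l=0$, since it is then a cover. Suppose that this holds for $r-1$. These transformations generate a connected nilpotent Lie group. By the Mautner phenomenon \cite{Mo}, a function fixed by the diagonal of $K_r$ is fixed by its normal closure in this group. So the group preserves the $\sigma$-algebra over which we form the square, and the claim follows for $r$.

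For a subspace $\Xi\subset\operatorname{Hom}(G,\R)$, let $G_\Xi$ be its common kernel. Then $G_\Xi G_{\Xi'}=G_{\Xi\cap\Xi'}$.

Let $X$ be ergodic. Its Kronecker factor is a connected compact abelian group $Z$, and $\hat Z\subset\operatorname{Hom}(G,\R)$. For $z\in Z$ let $\mu_z$ be the self-joining of $X$ which is relatively independent over the graph of translation by $z$. Then $\int\mu_z\,dz$ is the ergodic decomposition of $X\times X$.

The next lemma is the argument of \cite{CS,San}, including Chang's bound for the large spectrum.

\begin{lem}\label{sanders}
Let $S,S'\subset Z$, where $S$ has measure at least $1/R$. Suppose that $z-z'\in S'$ for a proportion $\delta$ of the pairs in $S^2$. Then $S'$ has density at least $\delta/2$ in a coset of a closed subgroup $Z_0$ whose annihilator has rank at most $(\delta^{-1}\log R)^C$.
\end{lem}
\begin{proof}
Let $\sigma$ be the normalized indicator of $S$, let $\Phi=1_{S'}*\sigma$ and let $p=\log R$. Then $\langle\Phi,\sigma\rangle\ge\delta$. Put $\ell=\lceil C\log(R/\delta)\rceil$, $\eta=\delta/(30\ell)$ and $n=\lceil Cp/\eta^2\rceil$.

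Call $a\in Z^n$ good if $\|\E_{j\le n}1_{S'}(\cdot-a_j)-\Phi\|_p\le\eta$. By Hoeffding's inequality, half of $S^n$ is good. So for some $a$, the set $B$ of $z$ for which $a+(z,\dots,z)$ is good has measure at least $R^{-n}/2$. Translation by an element of $B-B$ moves $\Phi$ by at most $2\eta$ in $L^p$. Let $\tau$ be the law of the difference of two independent points of $B$. Then $\|\Phi*\tau^{*\ell}-\Phi\|_p\le2\ell\eta$.

Let $Z_0$ be the common kernel of the characters with $\hat\tau\ge1/4$. If $m$ of them are linearly independent, they are independent random variables on $Z$, and their means on $B$ have modulus at least $1/2$. The inequalities of Jensen and Hoeffding give $|B|\le e^{-m/8}$. This is the required bound on the rank.

By Plancherel's theorem, averaging over $Z_0$ changes $\Phi*\tau^{*\ell}$ by at most $4^{-\ell}$ in $L^2$. Since $\|\sigma\|_{p'}\le3$ and $\|\sigma\|_2\le R$, the averaged function has inner product at least $\delta/2$ with $\sigma$. It is an average of densities of $S'$ on cosets of $Z_0$.
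\end{proof}

\subsection{The inverse theorem.}
\begin{defn}
A $1$-bounded function $f$ on $X$ is \textbf{$(r,\epsilon,R)$-correlated} if there is a cover for $G^{r+1}$, with subgroups $L_0,\dots,L_r$, such that
\[
\Big|\int f\,h\,u_1\cdots u_r\Big|\ge\epsilon.
\]
Here each $u_l$ is $1$-bounded and $L_l$-invariant, while $h$ is $L_0$-invariant with $0\le h\le R$ and $\int h\le1$.
\end{defn}

The point of the next theorem is that the lower bound does not depend on $R$.

\begin{thm}\label{sparse}
For every $r$ there is $r'$ with the following property. If $X$ is ergodic and $f$ is $(r,\epsilon,R)$-correlated, then $\hk f_{G_\Xi^{r'}}\ge\epsilon^C$ for some $\Xi$ with $\dim\Xi\le(\epsilon^{-1}\log R)^C$.
\end{thm}
\begin{proof}
If $r=0$, then $\E(h|X)$ is constant, so $|\int f|\ge\epsilon$ and we take $\Xi=0$. Let $r\ge1$. Below, $\delta$ denotes quantities of the form $\epsilon^C$, and $D$ denotes quantities of the form $(\epsilon^{-1}\log R)^C$. We use \eqref{equiv} freely. By \eqref{rec}, the seminorms below are Borel functions of $z$ and of the subspaces, so subspaces can be selected measurably.

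\emph{Step 1: differencing.} Put $m=1+\E(h|\I(L_r))$, which is $L_0$-invariant by normality. On $Y\times_{\I(L_r)}Y$, with the diagonal action of $L$, let $h'=(h\otimes h)/m$. Then $h'\le R^2$ and $\int h'\le1$. By Cauchy-Schwarz,
\[
\int(f\otimes f)\,h'\prod_{l<r}(u_l\otimes u_l)\ge\epsilon^2/2.
\]
Since $L_r$ acts ergodically on $X$, this system projects to the product measure on $X\times X$. Disintegrate over $z\in Z$. Let $a(z)$ be the conditional value of the last integral and $b(z)$ that of $\int h'$. The set $S=\{a\ge\epsilon^2(1+b)/8\}$ satisfies $\int_Sa\ge\epsilon^2/4$, so its measure is at least $\epsilon^2/4R^2$. For a.e. $z\in S$, the function $f\otimes f$ is $(r-1,\epsilon^2/8,R^2)$-correlated on the ergodic system $\mu_z$. By induction,
\begin{equation}\label{star}
\hk{f\otimes f}_{\bK_z;\,\mu_z}\ge\delta,\qquad\text{where }\bK_z=G_{\Xi_z}^{r_1}\text{ and }\dim\Xi_z\le D.
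\end{equation}

\emph{Step 2: subtracting parameters.} Suppose that \eqref{star} holds almost surely for a probability measure $\sigma$ on $Z$. We claim that with $\sigma\times\sigma$-probability at least $\delta^C$,
\begin{equation}\label{pair}
\hk{f\otimes f}_{\bK_z,\bK_{z'};\,\mu_{z-z'}}\ge\delta^C.
\end{equation}
Take a large independent sample $z_1,\dots,z_m$, and dual functions $v_i$ witnessing \eqref{star}. Join $x,x_1,\dots,x_m$ relatively independently over $Z$, so that $(x,x_i)$ has law $\mu_{z_i}$. Then $\int f(x)\,\E_if(x_i)v_i(x,x_i)\ge\delta^C$. By Cauchy-Schwarz, $\int f(x_i)f(x_j)v_iv_j\ge\delta^C$ for a proportion $\delta^C$ of the pairs $i\ne j$. The function $v_iv_j$ is $(\bK_{z_i},\bK_{z_j})$-dual, and $(x_j,x_i)$ has law $\mu_{z_i-z_j}$. This proves the claim.

\emph{Step 3: making the parameters dense.} Apply Step 2 to the uniform measure on $S$, and shrink all subgroups in \eqref{pair} to $G_{\Xi_z+\Xi_{z'}}$. Let $S'$ be the set of parameters satisfying \eqref{star} with the resulting values of $\delta,r_1,D$. By Lemma \ref{sanders}, $S'$ has density at least $\delta$ in a coset $Z_1$ of a subgroup $Z_0$. The annihilator of $Z_0$ spans a space $\Xi_0$ of dimension at most $D$. Select $\Xi_z$ for $z\in S'$, and put $\Xi_z=0$ otherwise.

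Apply Step 2 to $S'\cap Z_1$. We obtain a set of $u\in Z_0$ of relative measure at least $\delta$, for each of which
\begin{equation}\label{dense}
\hk{f\otimes f}_{\bK_z,\bK_{z+u};\,\mu_u}\ge\delta\quad\text{for a proportion $\delta$ of the $z\in Z_1$.}
\end{equation}

\emph{Step 4: a common subspace.} For every $\eta>0$ there is $\Xi\supset\Xi_0$, of dimension at most $D+D^2/\eta$, such that $\Xi_z\cap\Xi_{z'}\subset\Xi$ outside a proportion $\eta$ of $Z_1^2$. Indeed, if this fails for $\Xi$, then adding a suitable $\Xi_{z'}$ to $\Xi$ lowers $\E_z\dim((\Xi_z+\Xi)/\Xi)$ by at least $\eta$, and this quantity lies in $[0,D]$.

Take $m=\lceil\delta^{-C}\rceil$ and $\eta=\delta^2/8m^2$. For $u$ as in \eqref{dense}, choose $z_1,\dots,z_m$ independently among the $z$ satisfying \eqref{dense}. With positive probability, the lists $(\bK_{z_i},\bK_{z_i+u})$ satisfy the hypotheses of Lemma \ref{concat} with $K=G_\Xi$. Hence $\hk{f\otimes f}_{K^{r_2};\,\mu_u}\ge\delta^C$ for a bounded $r_2$.

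\emph{Step 5: integration.} The measure $\int_{Z_0}\mu_u\,du$ is the relatively independent square of $X$ over $Z/Z_0$, and $K$ acts trivially on $Z/Z_0$. Write $\Delta_{\mathbf g}=\Delta_{g_1}\cdots\Delta_{g_{r_2}}$ with $g_l\in K$. By \eqref{rec}, with iterated limits,
\[
\delta^C\le\lim\E_{\mathbf g}\|\E(\Delta_{\mathbf g}f|Z/Z_0)\|_2^2\le\lim\E_{\mathbf g}\|\E(\Delta_{\mathbf g}f|\I(K))\|_2^2=\hk f_{K^{r_2+1}}^{2^{r_2+1}}.\qedhere
\]
\end{proof}

\begin{cor}\label{nilinv}
Let $X=G/\Gamma$ be $s$-step, and let $F\in C(X)$ be $(r,\epsilon,R)$-correlated. Put $D=(\epsilon^{-1}\log R)^C$. Then there are a map $\tau$ from $X$ to a torus, given by at most $D$ horizontal characters, a finite Lipschitz partition of unity $(\varrho_l)$ on this torus, and $1$-bounded Lipschitz functions $F_l$ on factor nilmanifolds of $X$ of dimension at most $D$, such that
\[
\int F\sum_l(\varrho_l\circ\tau)F_l\ge\exp(-\log^C(4/\epsilon)).
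\]
\end{cor}
\begin{proof}
Let $K=G_\Xi$ be given by Theorem \ref{sparse}. Let $K'\supset K$ be the common kernel of the horizontal characters lying in $\Xi$, and let $\tau:X\to G/K'\Gamma$. The fibre through $g\Gamma$ is a copy of $X'=K'/(K'\cap\Gamma)$, on which $b\in K$ acts as $g^{-1}bg$.

A horizontal character of $X'$ which vanishes on $K\supset[G,G]$ extends to a rational character of $G$ lying in $\Xi$, and so it is trivial. By Green's ergodicity criterion and Fubini's theorem, some $b\in K$ is therefore ergodic on almost every fibre. The measure $\mu_{K^{r'}}$ is invariant under the commuting face transformations defined by $b$. By \eqref{CS}, the Host-Kra seminorm of order $r'$ of $F$ with respect to $b$ is at least $\epsilon^C$. So the same holds on a set of fibres of measure at least $\epsilon^C$.

Identify such a fibre with $X'$, and keep the names $b$ and $F$. The cube nilmanifold is uniquely ergodic, so $F$ has $U^{r'}([N])$ norm at least $\epsilon^C$ along the $b$-orbit of the base point, for unlimited $N$. By (U1), this sequence has correlation at least $\kappa=\exp(-\log^C(4/\epsilon))$ with a $1$-bounded function $\Phi$ along a polynomial orbit in a nilmanifold $G^\sharp/\Gamma^\sharp$, where $\dim G^\sharp\le\log^C(4/\epsilon)$.

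Apply Theorem \ref{GT} to the joint orbit, obtaining a rational subgroup $L\le K'\times G^\sharp$. The measure of some cell gives $\int F\Phi\ge\kappa$. Its first marginal is Haar measure, as $b$ is totally ergodic. So $L$ projects onto $K'$, and $H=L\cap(K'\times\{1\})$ is a rational normal subgroup of $K'$ of codimension at most $\dim G^\sharp$. The measure and $\Phi$ are $H$-invariant. Hence $\|\E(F|\I(H))\|_{L^1(X')}\ge\kappa$.

Let $H^*=\bigcap_{g\in G}gHg^{-1}$, a rational normal subgroup of $G$. The annihilator of its Lie algebra in $(\operatorname{Lie}K')^*$ is spanned by the images of the annihilator of $\operatorname{Lie}H$ under products of fewer than $s$ elements of a complement of $\operatorname{Lie}K'$. So $H^*$ has codimension at most $\dim\Xi+(\dim\Xi+1)^s\dim G^\sharp\le D$. On our fibre, $\E(F|G/H^*\Gamma)$ has $L^1$ norm at least $\kappa$.

There are countably many possible $H^*$. Partition the good fibres measurably according to a choice of $H^*$, and keep finitely many parts. On each part use the sign of $\E(F|G/H^*\Gamma)$, and use $0$ elsewhere. Finally, approximate the partition and the signs by Lipschitz functions.
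\end{proof}

\section{Structure at regular scales.}\label{s4}

\begin{defn}
A function $\psi$ on $\Z$ is \textbf{$(D,M)$-structured} if for some $q\le M$,
\[
\psi(y)=\sum_{l\le M}\varrho_{r,l}(\theta_r(y))\,a_{r,l}(y)\qquad(y\equiv r\bmod q).
\]
Here, for each $r$, the map $\theta_r:\Z\to\T^D$ is a polynomial of degree at most $s$, and $(\varrho_{r,l})_l$ is an $M$-Lipschitz partition of unity. The $a_{r,l}$ are $1$-bounded nilsequences of degree $s$, dimension at most $D$ and complexity at most $M$. The pairs $(r,l)$ are the \textbf{labels} of $\psi$.
\end{defn}

Only $D$ needs a good bound. In the next definition, $M_1,M_2,\dots$ are constants fixed by the proof of Lemma \ref{regular}, and $J$ ranges over the short blocks of $I$.

\begin{defn}
A block $I$ of order at least $m+3$ is \textbf{$m$-regular} for $f$ if there are $1$-bounded nilsequences $a_j=F_j(g_j\Gamma_j)$ of degree $s$ and complexity at most $M_j$ such that for all $j\le m$:
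\begin{itemize}
\item[(R1)] $\|f-a_j\|_{U^{s+1}(I)}+\E_J\|f-a_j\|_{U^{s+1}(J)}\le4/j$;
\item[(R2)] $\E_J|\E_Jb-\E_{\hat I}b|\le1/m$ whenever $b$ is the product of a $1$-bounded $m$-Lipschitz function of $(g_1\Gamma_1,\dots,g_j\Gamma_j)$ and the indicator of a residue class of modulus at most $m$.
\end{itemize}
\end{defn}

\begin{lem}\label{regular}
If $|f|\le1$, the sub-blocks of any block $I_0$ which are not $m$-regular for $f$ have mass $O_m(1)$.
\end{lem}
\begin{proof}
For each $j\le m$ apply Lemma \ref{energy}. A state is a $1$-bounded nilsequence $a$, initially $0$, and its error is $|f-a|^2$. Update at $I$ when $\|f-a\|_{U^{s+1}(I)}>1/j$: add to $a$ a small multiple of the nilsequence given by (U1), and truncate to $[-1,1]$. The complexity of the states and the mass of the updating blocks are bounded in terms of $j$.

Discard $I_0$ and the blocks of order less than $m+3$. Also discard a block of order $t$ if, for some $j$, at least a proportion $1/j$ of it is covered by blocks of orders $t-3,\dots,t$ which update the $j$-th state. The discarded mass is $O_m(1)$, and the other blocks satisfy (R1).

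Group these blocks according to the last block $I'$ above them at which one of the $m$ states changed, taking $I'=I_0$ if there is none. Within a group, it suffices to verify (R2) with $1/2m$ for a net of $O_m(1)$ functions $b$. By orthogonality of martingale differences,
\[
\sum_{I\subsetneq I'}|I|\,\E_J|\E_Jb-\E_{\hat I}b|^2\le4|I'|.
\]
So the blocks violating (R2) have mass $O_m(1)$.
\end{proof}

\begin{prop}\label{structure}
For every $0<\eta<1$ and all sufficiently small $\alpha$, there is $m$ with the following property. Let $I$ be $m$-regular for each of the $1$-bounded functions $f_1,\dots,f_k$, and let $N$ have the order of $I$. Suppose that $|A_N(f)|\ge\epsilon:=\log^{-2}(1/\alpha)$ on a subset of $I$ of density at least $\alpha$. Then for each $i$ there is a $(\log^C(1/\alpha),m)$-structured $\psi$ with $\E_If_i\psi\ge\alpha^\eta$.
\end{prop}
\begin{proof}
Otherwise take an ultralimit of counterexamples, so that $m$ is unlimited. It suffices to find a $(\log^C(1/\alpha),M)$-structured $\psi$, with $M$ standard, such that $\int_If_i\psi>\alpha^\eta$ for Loeb measure.

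\emph{Step 1: passing to nilsequences.} For each $f_l$, let $\phi_l^\infty$ be a weak limit point in $L^2(I)$ of the associated $a_j$, with $j$ standard. By (R1) and (U2), $f_l-\phi_l^\infty$ is orthogonal to all nilsequences of degree $s$ and standard complexity. By Mazur's lemma, (R1) and (U3), there are finite convex combinations $\phi_l$ of the $a_j$ with
\[
\|\phi_l-\phi_l^\infty\|_2\le\alpha,\qquad\|A_N(f)-A_N(\phi)\|_1\le\alpha\epsilon/8.
\]
Changing a sign if necessary, we have $A_N(f)\ge\epsilon$ on an internal set $E$ of density at least $\alpha/2$. Iterating (U1), approximate $1_E$ in $U^{s+1}(I)$ by a $[0,1]$-valued nilsequence. The function $A_N(\phi)$ is an average of nilsequences of degree $s$ and uniformly bounded complexity. So by (U2), after normalization, we obtain a nilsequence $h$ of standard complexity with
\[
0\le h\le R:=4/\alpha,\qquad\int h\le1,\qquad\int hA_N(\phi)\ge\epsilon/2.
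\]

\emph{Step 2: the orbit underlying $\phi_i$.} Write $\phi_i=F(g\Gamma)$, where $g=(g_1,\dots,g_j)$. Factorize $g=\varepsilon g'\gamma$ on $\hat I$, with period $q$. On $I$, the factor $\varepsilon$ is infinitesimally close to a constant $\varepsilon_0$. So on the class $r$ modulo $q$ in $I$, the law of $g\Gamma$ is carried by the nilmanifold $X_r=\varepsilon_0G'\gamma(r)\Gamma$.

By (R2) this law equals the law on the same class in $\hat I$. The latter is an average of Haar measures on connected orbits of the same dimension as $X_r$. These orbits must equal $X_r$, and so the law is the Haar measure $m_r$ of $X_r$. By (R2) again, $g\Gamma$ has law $m_r$ on every subclass of $r$ in almost every short block.

\emph{Step 3: pairwise independence.} For $u\in C(G/\Gamma)$ put $b(y)=u(g(y)\Gamma)-\int u\,dm_{y\bmod q}$. Let $0\le l\le k$ with $l\ne i$. Let $n$ range over a progression in $[N]$ of standard step and positive Loeb measure. We claim that
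\begin{equation}\label{indep}
\|\E_nb(\cdot+P_i(n)-P_l(n))\|_{L^2(I)}=0.
\end{equation}
By Weyl's inequality, the multiplier of this average is smaller than any given standard constant outside finitely many arcs $a/q'+O(1/N)$. By Step 2, the averages of $b(y)e(-ay/q')$ over intervals of length $\sqrt{NH_{t-3}}$ are infinitesimal in $L^2(I)$, where $t$ is the order of $I$. So these arcs carry an infinitesimal share of the Fourier mass of $b1_I$. Plancherel's theorem gives \eqref{indep}.

Now consider the joint orbit underlying $h(x),\phi_1(x+P_1(n)),\dots,\phi_k(x+P_k(n))$. Apply Theorem \ref{GT} to it on $I\times[N]$, enlarging $q$ to a common period. Each cell carries the Haar measure $\lambda$ of an orbit of a connected group $L$, and determines the residue $r$ of $x+P_i(n)$. Substitute $y=x+P_l(n)$ and use \eqref{indep} on small sub-boxes. We see that under $\lambda$, the $i$-th coordinate has law $m_r$ and is independent of the $l$-th coordinate.

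Let $\pi_l$ be the coordinate projections. Comparing dimensions of supports gives $\pi_i(L)=\varepsilon_0G'\varepsilon_0^{-1}$ and $(\pi_i,\pi_l)(L)=\pi_i(L)\times\pi_l(L)$. Hence each normal subgroup $L\cap\ker\pi_l$, $l\ne i$, projects onto $\pi_i(L)$. So these subgroups make $\lambda$ a cover of $X_r$.

\emph{Step 4: conclusion.} Call a cell good if
\[
\int h\prod_l\phi_l\,d\lambda\ge\frac\epsilon8\Big(1+\int h\,d\lambda\Big).
\]
Let $B\subset\Z/q$ be the set of residues $r$ of good cells, and let $\beta$ be its density. The other cells contribute at most $\epsilon/4$ to $\int hA_N(\phi)$. By H\"older's inequality and Lemma \ref{hyper},
\[
\epsilon/4\le\int h(x)\,\E_n1_B(x+P_i(n))\le R^{1/p}C_p\beta^{1/4d}.
\]
Taking $p$ large in terms of $\eta$, we get $\beta\ge\alpha^{\eta/3}$ for small $\alpha$.

For $r\in B$, the function $F$ is $(k-1,\epsilon/8,R)$-correlated on $X_r$. Corollary \ref{nilinv} gives a function on $X_r$, with $D\le\log^C(1/\alpha)$, whose correlation with $F$ is at least $\alpha^{\eta/3}$. For $y\equiv r$, let $\psi(y)$ be its value at $\varepsilon_0g'(y)\gamma(r)\Gamma$. Put $\psi=0$ on the other classes. Then $\psi$ is structured, and it is a nilsequence of degree $s$ and standard complexity. By Step 1,
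\[
\int f_i\psi\ge\int\phi_i\psi-\alpha\ge\alpha^{2\eta/3}-\alpha>\alpha^\eta.\qedhere
\]
\end{proof}

\section{Fluctuations of structured functions.}\label{s5}

\subsection{A sampling lemma.}
Let $(Y,\nu,S)$ be an ergodic m.p.s. Let $\zeta:Y\to\Z/Q$ be a factor map through which all eigenfunctions with rational frequencies factor. For $i\le k$ let $(\varrho_l)_{l\in\Lambda_i}$ be a finite partition of unity on $Y$. For $\cL\subset\prod_i\Lambda_i$ and $n_0\in\Z/Q$ put
\[
m_{n_0}(\cL)=\lim_{N\to\infty}\E_{n\in[N],\,n\equiv n_0}\sum_{(l_i)\in\cL}\prod_i\varrho_{l_i}\circ S^{P_i(n)}.
\]
This limit exists in $L^2$, uniformly over translates of $[N]$ (\cite{Lei}).

\begin{defn}
A sequence of sets $\cL_j\subset\prod_i\Lambda_i$ is \textbf{$D$-sparse} if, for all $\Sigma_i\subset\Lambda_i$, at most $D\sum_i|\Sigma_i|$ of its terms meet $\prod_i\Sigma_i$.
\end{defn}

\begin{lem}\label{sampling}
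Let $(\cL_j)$ be a finite $D$-sparse sequence. Let $a_j:\Z/Q\to[0,1]$ have mean at most $\alpha$, and let $v_{j,n_0}:Y\to[0,1]$ satisfy $\E(v_{j,n_0}|\zeta)\le a_j$. Put $\gamma_j=\E_{n_0}\int v_{j,n_0}\,m_{n_0}(\cL_j)\,d\nu$. Then
\[
\sum_j\gamma_j^2\le CD\alpha^{1+c_0},
\]
where $0<c_0<1$ depends only on the polynomials.
\end{lem}
\begin{proof}
We have $\gamma_j\le\alpha$ and $\sum_j\gamma_j\le kD$, so we may assume that $\alpha$ is small. Let $r=\lfloor\alpha^{-c_1}\rfloor$, with $c_1$ small. Let $\mathcal Q$ be the set of polynomials in $\Z[U,V]$ of degree at most $d$, with no constant term and with coefficients bounded by $Cr^d$. It contains $P_i(U+tV)$ for all $t\in[r]$, and $|\mathcal Q+\mathcal Q|\le C|\mathcal Q|$.

Choose independent random subsets $\mathcal V_i\subset\mathcal Q+\mathcal Q$, keeping each element with probability $r^{-1/k}$. For $R\in\mathcal Q$, the events
\begin{equation}\label{hit}
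R+P_i(U+tV)\in\mathcal V_i\quad\text{for all }i\le k
\end{equation}
are independent for distinct $t\in[r]$, and each has probability $1/r$. So one of them occurs with probability at least $1/2$. We can therefore fix the $\mathcal V_i$ and a set $\mathcal Q'\subset\mathcal Q$ of size $M\ge|\mathcal Q|/4$ such that $\sum_i|\mathcal V_i|\le Cr^{-1/k}M$, and each $R\in\mathcal Q'$ satisfies \eqref{hit} for some $t=t_R$.

Choose $y$ with law $\nu$, and choose $U,V$ uniformly in $[N]$, where $N\to\infty$. Independently give each $R^*\in\mathcal V_i$ the label $l\in\Lambda_i$ with probability $\varrho_l(S^{R^*(U,V)}y)$. By \eqref{hit}, each $R\in\mathcal Q'$ receives a tuple of labels $\mathbf l(R)$. Put
\[
Z_j=\sum_{R\in\mathcal Q'}v_{j,\,U+t_RV}(S^{R(U,V)}y)\,1_{\cL_j}(\mathbf l(R)).
\]
By invariance of $\nu$, we have $\E Z_j\to M\gamma_j$.

For the second moment, drop the indicators and condition on $U,V$ modulo $Q$. By the spectral theorem and Weyl's theorem, irrational frequencies do not contribute in the limit. So a pair $R\ne R'$ contributes at most
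\[
\E_{x,U,V\bmod Q}\,a_j(x)\,a_j(x+(R-R')(U,V)).
\]
Expand this in Fourier series. The frequencies with denominator at most $\alpha^{-1/4}$ contribute at most $\alpha^{3/2}$. By (W2), the others contribute at most $Cr^C\alpha^{1+c}$. Since $M\le Cr^C$, we get $\limsup\E Z_j^2\le2M\alpha$ if $c_1$ is small enough. Hence
\[
\liminf\mathbb P(Z_j>0)\ge M\gamma_j^2/2\alpha.
\]
By sparseness, at most $CDr^{-1/k}M$ of the $Z_j$ are non-zero at any outcome. Summing over $j$ proves the lemma.
\end{proof}

\subsection{Counting fluctuations.}
\begin{prop}\label{count}
For all $0<\alpha,\epsilon\le1/2$ and all $D,M\ge1$ there is $t_0$ with the following property. Let $\psi_1,\dots,\psi_k$ be $(D,M)$-structured. Let $I_0\supsetneq\dots\supsetneq I_T$ be blocks of order at least $t_0$, and let $N_j$ have the order of $I_j$. Suppose that for every $j\ge1$,
\[
|A_{N_j}(\psi)-A_{N_{j-1}}(\psi)|\ge\epsilon
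\]
on a set $E_j\subset I_j$ of density at least $\alpha$. Then $T\le(D/\epsilon)^C\alpha^{-1+c}$.
\end{prop}
\begin{proof}
Take an ultralimit of counterexamples, with $T$ fixed and $t_0$ unlimited. Shrink each $E_j$ to Loeb measure $\alpha$. Let $q$ be a common modulus of the $\psi_i$. Translate so that $0\in I_T$.

\emph{Step 1: separating the scales.} Keep only every $C$-th index, with $C$ large, and renumber. Each index $j$ retains its block $I_j$ and its two lengths, now called $N_j$ and $N_j'$. Let $J_j$ be the short block of $I_j$ containing $0$, and put $h_j=|J_j|$. Then
\begin{equation}\label{sep}
h_j^2\le N_j,\,N_j',\,|I_j|\le h_{j-1}^{1/(2sd)}.
\end{equation}

\emph{Step 2: standard models for the partitions.} Let $\Theta$ be the vector of all non-constant coefficients, taken in $[0,1]$, of the polynomials $\theta_{i,r}$ occurring in the $\psi_i$. The rational vector spaces
\[
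V_j=\{\xi\text{ rational}:\ \xi\cdot\Theta\in\Q+O(1/h_j)\}
\]
increase with $j$. Choose a standard vector $\Theta^{(j)}$ such that $\xi\cdot\Theta^{(j)}$ equals the standard part of $\xi\cdot\Theta$ for $\xi\in V_j$, and is irrational for all other rational $\xi$.

Replace $\Theta$ by $\Theta^{(j)}$, and replace the constant terms by their standard parts. This gives a standard polynomial sequence in a torus. Its shift orbit closure is a uniquely ergodic affine system with finitely many components. Let $Q$ be a common multiple of $q$ and of all these numbers of components. Adjoining the coordinate $\zeta=y\bmod Q$ gives a system $Y_j$ as in Lemma \ref{sampling}. It carries partitions of unity indexed by the labels of the $\psi_i$.

A \textbf{class} is a pair $\mathbf c=(x_0,n_0)\in(\Z/Q)^2$. It determines the residues $\rho(\mathbf c)=(x_0+P_i(n_0))_i\in(\Z/q)^k$. For $\rho=(r_i)$, let $V_j^\rho$ consist of the vectors in $V_j$ supported on the coefficients of $\theta_{1,r_1},\dots,\theta_{k,r_k}$. Its dimension is at most $ksD$.

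\emph{Step 3: the tuples which change.} For $x\equiv x_0$, let $A_N^{\mathbf c}(x)$ be the average $A_N(\psi)(x)$ taken over $n\equiv n_0$ only. It is a sum over tuples of labels. Let $\cL_j$ be the set of tuples whose terms at the lengths $N_j$ and $N_j'$ differ, for some class, on a subset of $I_j$ of positive measure.

We claim that $(\cL_j)$ is $4D$-sparse. Given sets $\Sigma_i$ of labels, form the joint orbit of all their $\theta$'s and nilsequences, evaluated at $x+P_i(n)$ and at $x+P_i(n')$. It lies in a nilmanifold of dimension at most $4D\sum_i|\Sigma_i|$. Apply Lemma \ref{chain} to the boxes $J_j\times[h_j]^2$. For a non-exceptional $j$, the orbit has the same law on the four boxes $I_j\times[N]\times[N']$ with $N,N'\in\{N_j,N_j'\}$. Expanding the square, we see that the two terms of any tuple in $\prod_i\Sigma_i$ agree in $L^2(I_j)$. This proves the claim.

Let $a_j(x_0)$ be the density of $E_j$ among the $x\equiv x_0$ in $I_j$. Let $b_j(\mathbf c)$ be the density there of the $x\in E_j$ with $|A^{\mathbf c}_{N_j}(x)-A^{\mathbf c}_{N_j'}(x)|>\epsilon/2$. Then
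\begin{equation}\label{ab}
b_j(x_0,n_0)\le a_j(x_0),\qquad\E_{n_0}b_j(x_0,n_0)\ge\tfrac\epsilon4a_j(x_0).
\end{equation}
Suppose that $j_0<j$ and $V_{j_0}^{\rho(\mathbf c)}=V_j^{\rho(\mathbf c)}$. We claim that in $Y_{j_0}$,
\begin{equation}\label{model}
\nu\big(m_{n_0}(\cL_j)>\epsilon/4\ \big|\ \zeta=x_0\big)\ge b_j(\mathbf c)/2.
\end{equation}
Indeed, let $m_N(x)$ be the total partition weight of the tuples of $\cL_j$ in $A_N^{\mathbf c}(x)$. Then $|A^{\mathbf c}_{N_j}-A^{\mathbf c}_{N_j'}|\le m_{N_j}+m_{N_j'}$ almost everywhere. So it suffices to show that, for both lengths, $m_N$ has the same moments as $m_{n_0}(\cL_j)$.

After trigonometric approximation, the $p$-th moment is a combination of Weyl sums over a residue class in $I_j\times[N]^p$. Their non-constant coefficients have the form $\xi\cdot\Theta$, with $\xi$ supported on the coordinates belonging to $\rho(\mathbf c)$. If some $\xi\notin V_j$, then the sum vanishes by (W1), as it does in the model. Otherwise all the $\xi$ lie in $V_{j_0}$. By \eqref{sep}, the phase is then infinitesimally close to the periodic phase of the model. This proves \eqref{model}.

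For a fixed class, $V_j^{\rho(\mathbf c)}$ changes at most $ksD$ times. Between two changes, \eqref{model} applies with a single model, and $\sum_jm_{n_0}(\cL_j)\le4kD$ by sparseness. Hence
\begin{equation}\label{total}
\sum_jb_j(\mathbf c)\le CD^2/\epsilon.
\end{equation}

\emph{Step 4: periods.} Put $\beta=\alpha^{c_0}$. Say that $x_0$ is \textbf{spoiled} between $j_0$ and $j$ if $V_{j_0}^{\rho(x_0,n_0)}\ne V_j^{\rho(x_0,n_0)}$ for more than a proportion $\epsilon/8$ of the $n_0$. Starting at $0$, cut the indices into periods $(j_0,j_1]$. Here $j_1$ is the first index at which the spoiled $x_0$ have density greater than $\beta$. The last period may be incomplete.

The sets $\{\rho:V_{j_0}^\rho\ne V_{j_1}^\rho\}$, one for each complete period, form an $sD$-sparse sequence. Indeed, the part of $V_j$ supported on the $\theta_{i,r}$ with $r\in\Sigma_i$ increases at most $sD\sum_i|\Sigma_i|$ times. Apply Lemma \ref{sampling} with $Y=\Z/Q$ and with the residues modulo $q$ as labels. For each complete period, take $v=a$ to be a function of mean $\beta$ supported on the spoiled set. Then $\gamma\ge\beta\epsilon/8$. So the number of periods is at most $CD\epsilon^{-2}\beta^{-1+c_0}$.

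\emph{Step 5: the length of a period.} Consider the indices $j$ of a period $(j_0,j_1]$ other than the last. The $x_0$ spoiled between $j_0$ and any of them lie in a single set $B$ of density at most $\beta$. By \eqref{ab} and \eqref{total}, $\sum_j\E(a_j1_B)\le CD^2\epsilon^{-2}\beta$. So $\E(a_j1_B)\le\alpha/2$ for all but $CD^2\epsilon^{-2}\beta/\alpha$ indices.

For each remaining index, define $v_{j,n_0}$ on the fibre $\zeta=x_0$ of $Y_{j_0}$ as follows. If $V^{\rho(\mathbf c)}_{j_0}=V^{\rho(\mathbf c)}_j$, use \eqref{model} to choose it with mean $b_j(\mathbf c)/2$ and with support where $m_{n_0}(\cL_j)>\epsilon/4$. Otherwise let it vanish. By \eqref{ab},
\[
\gamma_j\ge\frac\epsilon8\Big(\frac\epsilon4-\frac\epsilon8\Big)\frac\alpha2.
\]
By Lemma \ref{sampling} there are at most $CD\epsilon^{-4}\alpha^{-1+c_0}$ such indices.

Thus every period has length at most $(D/\epsilon)^C\alpha^{-1+c_0}$. Multiplying by the number of periods gives $T\le(D/\epsilon)^C\alpha^{-1+c_0^2}$.
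\end{proof}

\section{Pointwise convergence.}\label{s6}

\subsection{A stability theorem.}
\begin{thm}\label{stable}
There is $0<c<1$ such that for every sufficiently small $\alpha$ there is $M(\alpha)$ with the following property. Let $f_1,\dots,f_k:\Z\to[-1,1]$ and let $I_0$ be a block. Then there are families $\mathcal S\ni I_0$ and $\mathcal E$ of sub-blocks of $I_0$, and functions $u_I:I\to[-1,1]$ for $I\in\mathcal S$, such that:
\begin{enumerate}
\item $\mathcal S$ has mass at most $\alpha^{-1+c}$, and $\mathcal E$ has mass at most $M(\alpha)$.
\item Let $J\notin\mathcal E$ be a sub-block, let $I$ be the smallest member of $\mathcal S$ containing it, and let $N$ have the order of $J$. Then $|A_N(f)-u_I|\le1/\log(1/\alpha)$ on $J$, outside a set of density $\alpha$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\epsilon=1/\log(1/\alpha)$. Let $m$ be given by Proposition \ref{structure} for $\alpha/2k$ and a small $\eta$, and put $\kappa=(\alpha/2k)^\eta$.

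We apply Lemma \ref{energy}. A state is a tuple of structured functions $\psi_i=\sum_l\varrho_{i,l}a_{i,l}$, together with these representations. The initial state is zero, and the error is $\sum_{i,l}\varrho_{i,l}|f_i-a_{i,l}|^2$. Call a block regular if it is $m$-regular for all $f_i$, $\psi_i$ and $(f_i-\psi_i)/2$, where $\psi$ is the inherited state.

Update at a regular block $I$ if, for some $N$ of its order, $|A_N(f)-A_N(\psi)|>\epsilon/2$ on a set of density greater than $\alpha/2$. In that case, telescoping and Proposition \ref{structure} give an index $i$ and a structured $\psi'=\sum_{l'}\varrho'_{l'}a'_{l'}$ with $\E_I(f_i-\psi_i)\psi'\ge\kappa$. Replace the partition of $\psi_i$ by $(\varrho_{i,l}\varrho'_{l'})$, and its nilsequences by the truncations of $a_{i,l}+\kappa a'_{l'}$ to $[-1,1]$. This lowers the mean error by at least $\kappa^2$.

Let $\mathcal S_0$ consist of $I_0$ and the updating blocks. Its mass is at most $C\kappa^{-2}$. All states are $(D,M')$-structured, where $D\le\kappa^{-2}\log^C(1/\alpha)$ and $M'$ depends only on $\alpha$. Let $t_0$ be given by Proposition \ref{count} for $\alpha/2,\epsilon/2,D,M'$.

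Give each block of $\mathcal S_0$ a reference length of its own order, and descend again, with blocks inheriting reference lengths. Consider a block $J\notin\mathcal S_0$ of order at least $t_0$, with inherited length $N_0$. Suppose that for some $N$ of its order, $|A_N(\psi)-A_{N_0}(\psi)|>\epsilon/2$ on a subset of $J$ of density greater than $\alpha/2$. Then mark $J$ and make $N$ its reference length.

Let $\mathcal S$ consist of $\mathcal S_0$ and the marked blocks. For $I\in\mathcal S$, let $u_I$ be the average of the state at $I$ at the reference length of $I$. By Proposition \ref{count}, the mass of $\mathcal S$ is at most $C\kappa^{-2}(D/\epsilon)^C\alpha^{-1+c}$. This is at most $\alpha^{-1+c/2}$ if $\eta$, and then $\alpha$, are small.

Let $\mathcal E$ consist of $\mathcal S$, the blocks of order less than $t_0$, and the blocks which are not regular. Lemma \ref{regular}, applied inside each member of $\mathcal S_0$, bounds its mass in terms of $\alpha$. A block outside $\mathcal E$ is regular, and is neither updating nor marked. This gives (2).
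\end{proof}

\subsection{Proofs of the main theorems.}
\begin{proof}[Proof of Theorem \ref{C}]
There are countably many families of polynomials. By diagonalization, it suffices to find $(L_j)$ for one family.

Take $\alpha_1$ small, and put $\alpha_{m+1}=\alpha_m^{1+c}$ and $\epsilon_m=1/\log(1/\alpha_m)$, with $c$ as in Theorem \ref{stable}. Then $\sum_m\epsilon_m<\infty$. Put
\[
L_j=2^j\Big(1+\sum_{m\le j}M(\alpha_m)\Big).
\]

We first work on $\Z$. Fix $j_1$, and a block $I_0$ whose order exceeds that of all lengths in the supports of $\nu_1,\dots,\nu_{j_1}$. Let $\mathcal S_m,\mathcal E_m$ be given by Theorem \ref{stable} for $\alpha_m$. For $y\in I_0$, let $J(y,N)$ be the block containing $y$ which has the order of $N$. Let $u^m_N(y)$ be the value at $y$ of the function which Theorem \ref{stable}(2) attaches to this block at level $m$.

We claim that there is a set $B_m\subset I_0$, of density at most $4\alpha_m^{c^2}$, such that
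\begin{equation}\label{link}
|u_N^m(y)-u_N^{m+1}(y)|\le2\epsilon_m\quad\text{if }y\notin B_m\text{ and }J(y,N)\notin\mathcal E_m\cup\mathcal E_{m+1}.
\end{equation}
Group the blocks outside $\mathcal E_m\cup\mathcal E_{m+1}$ according to the smallest $I\in\mathcal S_m\cup\mathcal S_{m+1}$ containing them. Within a group, the two functions in \eqref{link} do not depend on $N$. The maximal blocks of the group are disjoint. On each of them, both functions are within $\epsilon_m$ of the same $A_N(f)$, outside a set of density $2\alpha_m$. So the group contributes at most $2\alpha_m|I|$ points to $B_m$. Summing over $I$ gives the density bound $4\alpha_m\alpha_{m+1}^{-1+c}=4\alpha_m^{c^2}$.

Call $N$ \textbf{$j$-bad} for $y$ if $N=1$, or $J(y,N)\in\bigcup_{m\le j}\mathcal E_m$, or $|A_N(f)(y)-u_N^j(y)|>\epsilon_j$. For large $j$, the lengths of any one order have $\nu_j$-measure at most $d/L_j$. So for such $j\le j_1$, the $\nu_j$-measure of the $j$-bad lengths has mean at most $C2^{-j}+\alpha_j$ over $y\in I_0$.

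Let $\eta>0$ and take $m_0$ large in terms of $\eta$. Sum \eqref{link} over $m_0\le m<j$ and use Markov's inequality. Outside a set of $y$ of density $\eta/2$,
\begin{equation}\label{step}
\int|A_N(f)(y)-u_N|\,d\nu_j(N)\le\eta\qquad(m_0\le j\le j_1),
\end{equation}
where $u_N=u_N^{m_0}(y)$. The mean number of changes of $N\mapsto u_N^{m_0}(y)$ is at most the mass of $\mathcal S_{m_0}$. So for all $y$ outside a set of density $\eta$, there is a sequence $(u_N)$ in $[-1,1]$ which satisfies \eqref{step} and has at most $K=2/(\eta\alpha_{m_0})$ changes. Neither $m_0$ nor $K$ depends on $j_1$ or on the functions.

Apply this to the functions $y\mapsto f_i(T^yx)$ and integrate over $x$. The same assertion then holds for $A_N(x)$ on a set of measure at least $1-\eta$. These sets decrease with $j_1$, and the sequences with at most $K$ changes form a compact set. So on a set of measure at least $1-\eta$, one sequence $(u_N)$ works for all $j\ge m_0$. This sequence is eventually constant, and $\nu_j$ escapes to infinity.

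Letting $\eta\to0$, we find for a.e. $x$ a number $u(x)$ with $\int|A_N(x)-u(x)|\,d\nu_j\to0$. Since $\int A_N\,d\nu_j\to A_\infty$ in $L^2$, we have $u=A_\infty$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $\Psi$ so that $\Psi(N)\ge j\ge2$ implies $\log\log N\ge j^2L_j$. Write $w(n)=\omega(n)/(n\log(n+1))$ and put
\[
v(n)=w(n)+n(w(n)-w(n+1)).
\]
Let $N_j$ be minimal with $W(N_j)\ge j$. Let $\nu_j$ be the probability measure proportional to $v$ on $(N_j,N_{j+1}]$.

By partial summation, for large $j$ this interval has $v$-mass between $1/2$ and $3$. Its intersection with any $[N,N^2]$ has $v$-mass at most $C\omega(N_j)$. Since $\omega$ is non-increasing,
\[
\omega(N_j)\le CW(N_j)/\log\log N_j\le C/(jL_j).
\]
So Theorem \ref{C} applies to $(\nu_j)$.

Let $b$ be a bounded sequence with Ces\`aro averages $B_N$, and suppose that
\begin{equation}\label{nuconv}
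\int|B_N-\beta|\,d\nu_j\to0\quad\text{for some number }\beta.
\end{equation}
Then $\sum_{n\le N}v(n)|B_n-\beta|=o(W(N))$. Hence
\begin{multline*}
\sum_{n\le N}w(n)(b(n)-\beta)\\
=\sum_{n<N}n(w(n)-w(n+1))(B_n-\beta)+Nw(N)(B_N-\beta)=o(W(N)).
\end{multline*}
Take $b(n)=\Pi_x(n):=\prod_if_i(T^{P_i(n)}x)$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix $r$, and keep the measures $\nu_j$ of the preceding proof. It suffices to show that for a.e. $x$, the sequence $b=a\Pi_x$ satisfies \eqref{nuconv} for every $1$-bounded $r$-step nilsequence $a$.

The polynomials $P_i(n+\omega\cdot h)$, with $i\le k$ and $\omega\in\{0,1\}^{r+1}$, are non-constant and essentially distinct in $(n,h)\in\Z^{r+2}$. By \cite{Lei}, some maximal pronilfactor $Z_m$ is characteristic for them along all F\o lner sequences.

Suppose first that $\E(f_i|Z_m)=0$ for some $i$. For fixed $h$, let $c_h$ be the $L^2$ limit of $\E_{n\le N}\prod_\omega\Pi_x(n+\omega\cdot h)$. Then $\E_{h\in[H]^{r+1}}c_h\to0$ in $L^2$, and so almost everywhere along a subsequence. Take a point $x$ at which this holds, and at which Theorem \ref{C} holds for these averages for every $h$.

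Suppose that \eqref{nuconv} fails with $\beta=0$ for some $a$. Then we can choose lengths tending to infinity along which $|\E_{n\le N}a(n)\Pi_x(n)|$ is bounded below, while all the above correlations converge to $c_h(x)$. Along these intervals, the local uniformity seminorm of order $r+1$ of $\Pi_x$ vanishes. By \cite{HK09}, such a sequence is orthogonal to all $r$-step nilsequences. This is a contradiction.

By multilinearity, we may now assume that all $f_i$ are $Z_m$-measurable. Approximate them within $2^{-l}$ in $L^1$ by $1$-bounded continuous functions $\phi_i$ on a nilsystem factor. For the $\phi_i$, the sequence $a\Pi_x$ is a nilsequence, so its Ces\`aro averages converge. By \cite{B89}, for a.e. $x$ the error is asymptotically at most
\[
\sum_i\lim_N\E_{n\le N}|f_i-\phi_i|(T^{P_i(n)}x),
\]
uniformly in $a$. This function has integral at most $k2^{-l}$, so it tends to zero almost everywhere as $l\to\infty$. This proves \eqref{nuconv}.
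\end{proof}

\end{document}
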